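\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Nonisoparametric hypersurfaces in homogeneous spaces]{Nonisoparametric hypersurfaces with constant principal curvatures in homogeneous spaces}
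\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hypersurface with constant principal curvatures in a homogeneous Riemannian manifold need not be isoparametric. There are complete minimal examples in negatively curved homogeneous manifolds of every dimension $n\geq4$, in homogeneous Einstein manifolds, in nilpotent Lie groups, and for homogeneous metrics arbitrarily close to any irreducible symmetric metric of noncompact type and higher rank. There are also closed examples in closed locally homogeneous manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A codimension one orbit of an isometric action has two properties that can be stated without reference to a group. Its principal curvatures are constant, and it is isoparametric, meaning that its mean curvature and that of each nearby equidistant hypersurface are constant. Cartan~\cite{Car} proved that the two properties are equivalent in space forms. In other ambient spaces an isoparametric hypersurface may have nonconstant principal curvatures, as happens in complex projective spaces and in Damek--Ricci spaces, see~\cite{DD,GTY}.

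The opposite implication has been harder to decide. The first nonisoparametric hypersurface with constant principal curvatures was found by Rodr\'iguez-V\'azquez~\cite{RV}, see also~\cite{GSS}. It is totally geodesic and lies in an inhomogeneous conformally flat manifold. In homogeneous manifolds totally geodesic hypersurfaces are very scarce~\cite{Ni}, and to our knowledge no example of any kind was known. For symmetric spaces the question is raised in~\cite[\S6]{DDS} and~\cite{RV}. The evidence in low dimensions pointed towards rigidity. Dom\'inguez-V\'azquez and Manzano~\cite{DM} proved that, for surfaces in the homogeneous $3$-manifolds $\mathbb{E}(\kappa,\tau)$ with $4$-dimensional isometry group, each of the two properties is equivalent to being an open subset of a homogeneous surface. They asked about the remaining homogeneous $3$-manifolds, where a recent preprint of Ferreira, Manfio and dos Santos~\cite{FMS} concludes that constant principal curvatures again force homogeneity.

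The aim of this paper is to show that this rigidity ends in dimension $3$. Moreover, it is not restored by assuming that the ambient space is negatively curved, Einstein, or close to a symmetric space.

\begin{theorem}\label{thm:main}
Each of the following ambient spaces contains a connected, properly embedded, minimal hypersurface with constant principal curvatures, no open subset of which is isoparametric:
\begin{enumerate}[label=(\alph*)]
\item a simply connected homogeneous $n$-manifold of negative sectional curvature, for every $n\geq4$;
\item the $4$-dimensional Thurston geometry $\mathrm{Sol}^4_1$, with the left-invariant metric $\df t^2+e^{-2t}\df x^2+e^{2t}\df u^2+(\df z-x\,\df u)^2$;
\item $(M,g_\varepsilon)$ for all $\varepsilon\neq0$, where $(M,g_0)$ is any irreducible symmetric space of noncompact type and rank at least $2$, and $g_\varepsilon$ is a suitable smooth family of homogeneous metrics;
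\item a nilpotent Lie group with a left-invariant metric;
\item a closed locally homogeneous manifold;
\item a simply connected homogeneous Einstein manifold.
\end{enumerate}
\end{theorem}

The simplest example in item (a) is the hypersurface $z=0$ for the metric
\[
\frac{\df x^2+\df y^2+\df u^2}{y^2}+\frac{(\df z-x\,\df u)^2}{y^4},\qquad y>0.
\]
Its principal curvatures are $0$ and $\pm\frac12$, and by~\cite{DM,FMS} its dimension is the least possible. The same principal curvatures occur in item (b). The homogeneous hypersurfaces of $\mathrm{Sol}^4_1$ have been classified in~\cite{Fe,LYZ}, and we see that they are not characterized by having constant principal curvatures. The examples behind item (e) show that the failure can be essentially arbitrary: the derivative of the mean curvature of the equidistant hypersurfaces can approximate any prescribed function of mean zero on a compact Lie group, see Remark~\ref{rmk:dense}.

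All our ambient spaces fiber over a homogeneous base with nilpotent groups as fibers, and the hypersurface meets each fiber in a subgroup. Its shape operator and the mean curvature of its equidistant hypersurfaces are computed in Section~\ref{sec:preliminaries}. Items (a)--(c) are proved in Section~\ref{sec:rescaling}. They rest on the observation that rescaling the fibers preserves the principal curvatures but changes the equidistant hypersurfaces. Items (d) and (e) are proved in Section~\ref{sec:closed} by a different method. There we start with nonconstant principal curvatures, and enlarge the fiber until the old shape operator becomes a corner of an operator with constant spectrum. Item (f) is the most delicate one and occupies Section~\ref{sec:einstein}. The enlargement now has to be equivariant under $\SL$. Moreover, in an Einstein manifold the Riccati equation makes the first derivative of the mean curvature constant, so the obstruction only appears at higher order.

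Our constructions leave the question open for symmetric spaces themselves, and also for compact homogeneous manifolds. It would be interesting to know whether there are examples with only two distinct principal curvatures.

\section{Preliminaries}\label{sec:preliminaries}

Let $(B,g_B)$ be a connected Riemannian manifold, let $\N$ be a simply connected nilpotent Lie group with Lie algebra $\n$, and let $(\eta_b)_{b\in B}$ be a smooth family of inner products on $\n$, regarded as left-invariant metrics on $\N$. We endow $M=B\times\N$ with the metric
\begin{equation}\label{eq:metric}
g_B+\eta_b.
\end{equation}
For $E\in T_bB$, define the $\eta_b$-self-adjoint endomorphism $S_E$ of $\n$ by $\partial_E\eta=-2\eta(S_E\,\cdot,\cdot)$. The slices $B\times\{x\}$ are totally geodesic, and the $S_E$ are the shape operators of the fibers $\{b\}\times\N$. Let $\mu(b)$ be the volume density of $\eta_b$ with respect to a fixed Haar measure. On $B$ we will use the operators $\Div_\mu Y=\mu^{-1}\Div(\mu Y)$ and $\Delta_\mu=\Div_\mu\nabla$.

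A nonzero linear form $\ell$ on $\n$ vanishing on $[\n,\n]$ integrates to a homomorphism $\N\to\R$, also denoted by $\ell$. We will consider the connected, properly embedded hypersurface $\Sigma=B\times\ker\ell$, and the function on $B$ given by
\[
\varphi(b)=\log|\ell|_{\eta_b}.
\]
The unit normal $\nu\in\n$ of $\Sigma$ over $b$ is the $\eta_b$-dual of $e^{-\varphi(b)}\ell$. Let $A=-\overline\nabla\nu$ be the shape operator. Since $\ker\ell$ acts isometrically, the geometry of $\Sigma$ at a point depends only on its projection to $B$.

\begin{lemma}\label{lem:shape}
The hypersurface $\Sigma$ is minimal. For $E,E'\in T_bB$ and $X,Y\in\n$ orthogonal to $\nu$, we have $\langle AE,E'\rangle=0$ and
\begin{equation}\label{eq:shape}
\langle AE,X\rangle=-\langle S_E\nu,X\rangle,\qquad
\langle AX,Y\rangle=\tfrac12\langle[\nu,X],Y\rangle+\tfrac12\langle X,[\nu,Y]\rangle.
\end{equation}
\end{lemma}

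\begin{proof}
Extend $E,E'$ to vector fields on $B$ and $X,Y$ to left-invariant fields on $\N$. All of them are tangent to $\Sigma$. By the Koszul formula, $\overline\nabla_EE'$ is tangent to $B$, $2\langle\overline\nabla_EX,\nu\rangle=(\partial_E\eta)(X,\nu)$, and
\[
2\langle\overline\nabla_XY,\nu\rangle=\langle[X,Y],\nu\rangle+\langle[\nu,X],Y\rangle+\langle X,[\nu,Y]\rangle.
\]
The first summand vanishes because $\ell([\n,\n])=0$. Finally, $\tr A=\tr\ad\nu=0$.
\end{proof}

Given a point of $\Sigma$ over $b\in B$, let $h(r)$ be the trace of the shape operator of the (local) equidistant hypersurface at signed distance $r$, evaluated on the normal geodesic through that point. The derivatives of $h$ at $r=0$ are functions on $B$, and they are constant if $\Sigma$ is isoparametric.

\begin{lemma}\label{lem:parallel}
We have $h'(0)=\Delta_\mu\varphi$. If this function is constant, then
\begin{equation}\label{eq:third}
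h'''(0)=\Div_\mu(\nabla f-2f\,\nabla\varphi),\qquad\text{where }f=|\nabla\varphi|^2.
\end{equation}
\end{lemma}

\begin{proof}
The map $(b,x)\mapsto(b,\ell(x))$ is a Riemannian submersion onto $B\times\R$ with the metric $g_B+e^{-2\varphi}\df t^2$. Hence the signed distance $r$ to $\Sigma$ is the pullback of the signed distance to $B\times\{0\}$. The unit normal geodesic $(b(r),t(r))$ issuing from $(b_0,0)$ satisfies $e^{-2\varphi(b)}t'=e^{-\varphi(b_0)}$, and therefore
\begin{equation}\label{eq:geodesic}
b''=-e^{2\varphi(b)-2\varphi(b_0)}\nabla\varphi(b),\qquad b'(0)=0,
\end{equation}
where primes denote covariant derivatives. Let $\theta_r$ be the Jacobian of $b_0\mapsto b(r)$ with respect to the measure $\mu\,\mathrm{vol}_B$. The Gauss lemma gives $\df r=\langle b',\df b\rangle+e^{-\varphi(b_0)}\df t$. Thus, in the coordinates $(b_0,r)$, the measure $\mu\,\mathrm{vol}_B\,\df t$ becomes $e^{\varphi}\theta_r\,\mu\,\mathrm{vol}_B\,\df r$. The volume of $M$ is the product of this measure and a Haar measure of $\ker\ell$, so
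\[
h(r)=-\Delta_Mr=-\partial_r\log\theta_r.
\]

We compare $b(r)$ with the curve $\beta(r)$ obtained by following the flow of $-\nabla\varphi$ from $b_0$ for time $r^2/2$. Both curves are even in $r$ and have acceleration $-\nabla\varphi$ at $r=0$. Hence $\log\theta_r=-\frac{r^2}{2}\Delta_\mu\varphi+O(r^4)$, which proves the first formula. Differentiating~\eqref{eq:geodesic} and $\beta''=-\nabla\varphi+\frac{r^2}{2}\nabla f$ twice, we obtain
\[
b''''(0)=2f\,\nabla\varphi+\tfrac12\nabla f,\qquad\beta''''(0)=\tfrac32\nabla f.
\]
If $\Delta_\mu\varphi$ is constant, the Jacobian of $b_0\mapsto\beta(r)$ is exactly $\exp(-\frac{r^2}{2}\Delta_\mu\varphi)$. Consequently,
\[
\log\theta_r=-\tfrac{r^2}{2}\Delta_\mu\varphi+\tfrac{r^4}{24}\Div_\mu(2f\,\nabla\varphi-\nabla f)+O(r^6).\qedhere
\]
\end{proof}

Suppose now that a connected Lie group $L$ acts transitively and isometrically on $B$, and that $\rho\colon L\to\mathrm{Aut}(\n)=\mathrm{Aut}(\N)$ is a representation such that
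\begin{equation}\label{eq:equivariance}
\eta_{gb}(\rho(g)X,\rho(g)Y)=\eta_b(X,Y).
\end{equation}
Then $M$ is homogeneous, since the maps $(b,x)\mapsto(gb,x_0\cdot\rho(g)x)$ are isometries. Fix $o\in B$. Any inner product $\eta_o$ invariant under the stabilizer of $o$ determines a unique family satisfying~\eqref{eq:equivariance}. Norms and transposes in $\n$ will refer to $\eta_o$. If $E\in T_oB$ is induced by an element of the Lie algebra of $L$, then $S_E$ is the symmetric part of the image of that element under $\df\rho$.

Writing $\ell=\langle\xi,\cdot\rangle$ and $\Sigma=\Sigma_\xi$, and normalizing $\mu(o)=1$, we have
\begin{equation}\label{eq:phi}
\varphi(go)=\log|\rho(g)^T\xi|,\qquad\mu(go)=|\det\rho(g)|^{-1}.
\end{equation}
The isometry induced by $g^{-1}$ maps $\Sigma_\xi$ to $\Sigma_{\rho(g)^T\xi}$. Hence the principal curvatures of $\Sigma_\xi$ over $go$ are given by Lemma~\ref{lem:shape} at the point $o$, with
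\begin{equation}\label{eq:normal}
\nu=\rho(g)^T\xi\,/\,|\rho(g)^T\xi|.
\end{equation}

\begin{remark}\label{rmk:analytic}
In the homogeneous case all these data are real analytic. Thus, if $h'(0)$ or $h'''(0)$ is not constant, then no open subset of $\Sigma$ is isoparametric.
\end{remark}

\section{Examples obtained by rescaling the fibers}\label{sec:rescaling}

Given $a\in\R$ and $n\geq4$, consider on $\{(x,y,u,z,w)\in\R^4\times\R^{n-4}:y>0\}$ the metric
\begin{equation}\label{eq:ga}
\frac{\df x^2+\df y^2+|\df w|^2}{y^2}+\frac{\df u^2}{y^{2a}}+\frac{(\df z-x\,\df u)^2}{y^{2a+2}}.
\end{equation}
It is invariant under translations in $u$, $z$ and $w$, under $(x,z)\mapsto(x+c,z+cu)$, and under $(x,y,u,z,w)\mapsto(cx,cy,c^au,c^{a+1}z,cw)$ with $c>0$. Hence it is homogeneous.

\begin{proposition}\label{prop:explicit}
For the metric~\eqref{eq:ga}, the hypersurface $z=0$ has principal curvatures $\frac12$, $-\frac12$ and $0$, the last one with multiplicity $n-3$. If $2a+n\neq3$, no open subset of it is isoparametric. If $a=1$, the metric has negative sectional curvature.
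\end{proposition}

\begin{proof}
The metric has the form~\eqref{eq:metric}, where $B$ is the hyperbolic plane, $\N=\R^{n-2}$ and $\ell=\df z$. Take the orthonormal frame
\[
E_0=y\partial_y,\quad E_1=y\partial_x,\quad X=y^a(\partial_u+x\partial_z),\quad Z=y^{a+1}\partial_z,\quad W_j=y\partial_{w_j}.
\]
The operators $S_{E_0}$ and $S_{E_1}$ preserve the span of $X$ and $Z$, where
\[
S_{E_0}X=aX,\quad S_{E_0}Z=(a+1)Z,\quad S_{E_1}X=\tfrac12Z,\quad S_{E_1}Z=\tfrac12X.
\]
The unit normal is $\nu=(xX+yZ)/\sqrt{x^2+y^2}$. The vector $T=(yX-xZ)/\sqrt{x^2+y^2}$ completes $E_0,E_1,W_j$ to an orthonormal tangent frame. By Lemma~\ref{lem:shape}, all entries of $A$ in this frame vanish except for
\[
\langle AE_0,T\rangle=\frac{xy}{x^2+y^2},\qquad\langle AE_1,T\rangle=\frac{x^2-y^2}{2(x^2+y^2)},
\]
and their transposes. The squares of these two functions add up to $\frac14$, which gives the principal curvatures.

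Put $d=2a+n-3$. Then $\mu=y^{-d}$ and $\varphi=a\log y+\frac12\log(x^2+y^2)$. Since $\Delta_\mu=y^2(\partial_x^2+\partial_y^2)-d\,y\partial_y$, Lemma~\ref{lem:parallel} yields
\[
h'(0)=-a(1+d)-d\,\frac{y^2}{x^2+y^2},
\]
which is not constant if $d\neq0$.

Let $a=1$. The level sets of $y$ are isometric to $\mathrm{Nil}_3\times\R^{n-4}$ with $[E_1,X]=Z$, and their shape operator is $\Id+ZZ^T$. The Gauss, Codazzi and Riccati equations show that the curvature operator preserves the planes spanned by $\{E_0\wedge E_1,X\wedge Z\}$, $\{E_0\wedge X,E_1\wedge Z\}$ and $\{E_0\wedge Z,E_1\wedge X\}$. Up to the sign of the off-diagonal entries, its matrices on these planes are
\[
\begin{pmatrix}-1&1/2\\1/2&-7/4\end{pmatrix},\qquad
\begin{pmatrix}-1&1/2\\1/2&-7/4\end{pmatrix},\qquad
\begin{pmatrix}-4&1\\1&-7/4\end{pmatrix}.
\]
The remaining bivectors of the frame are eigenvectors with eigenvalue $-1$ or $-2$. Thus the curvature operator is negative definite.
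\end{proof}

The case $a=1$ is item (a) of Theorem~\ref{thm:main}. Item (b) is the case $a=-1$ and $n=4$, with $y=e^t$.

\begin{remark}
The other implication in Cartan's theorem also fails in dimension $4$. The metric $\df x^2+\df u^2+\df w^2+(\df z-x\,\df u)^2$ of $\mathrm{Nil}_3\times\R$ submerges onto Euclidean $3$-space with geodesic fibers. Hence the hypersurfaces $x^2+u^2+w^2=R^2$ are isoparametric, whereas $|A|^2=(4+x^2+u^2)/(2R^2)$ is not constant on them.
\end{remark}

In~\eqref{eq:ga}, the parameter $a$ only multiplies the metric of the $(u,z)$-planes by a function on the base. We next apply a similar rescaling to a symmetric space, which proves item (c).

\begin{proposition}\label{prop:symmetric}
Let $(M,g_0)$ be an irreducible symmetric space of noncompact type and rank at least $2$. There are a smooth family of homogeneous metrics $g_\varepsilon$ on $M$ and a hypersurface $\Sigma$ which is minimal and has the same constant principal curvatures for all $\varepsilon$, but has no isoparametric open subset if $\varepsilon\neq0$.
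\end{proposition}

\begin{proof}
Write $M=G/K$ with base point $o$ and Cartan involution $\theta$. Fix a maximal flat $\mathfrak a$ and a system of simple restricted roots, and denote the root spaces by $\mathfrak g_\beta$. Choose simple roots $\alpha$ and $\delta$ with $\langle\alpha,\delta\rangle<0$. Let $H\in\mathfrak a$ satisfy $\alpha(H)=1$ and be annihilated by the other simple roots. Let $\n_j$ be the $j$-eigenspace of $\ad H$, put $\n=\bigoplus_{j\geq1}\n_j$, and let $L$ be the identity component of the centralizer of $H$.

By the horospherical decomposition (see~\cite[\S2]{BT2}), the map $(b,x)\mapsto x\cdot b$ identifies $B\times\N$ with $M$, where $B=L\cdot o$. The orbits of $\N$ are orthogonal to $B$ at $o$, and hence along $B$, because $L$ normalizes $\N$. So $g_0$ has the form~\eqref{eq:metric}, and~\eqref{eq:equivariance} holds with $\rho=\Ad$. The spaces $\n_j$ are $L$-invariant and mutually orthogonal for every $\eta_b$. Moreover, $(\ad E)^T=-\ad\theta E$ on $\n$ for all $E$ in the Lie algebra $\mathfrak l$ of $L$.

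The connected subgroup $L_0$ generated by $\mathfrak a$ and the positive root spaces in $\mathfrak l$ acts simply transitively on $B$. If $0\neq\xi_0\in\mathfrak g_\alpha$, then $\Ad(g)^T\xi_0$ is a positive multiple of $\xi_0$ for all $g\in L_0$, because $\alpha$ is simple. Therefore $\Sigma_{\xi_0}$ is homogeneous; it is a leaf of one of the foliations in~\cite{BT1}. Take $k\in K\cap L$ inducing the reflection in $\delta$, and put $\xi=\Ad(k)\xi_0$. Then $\xi\in\mathfrak g_\gamma\subset\n_1$ for a root $\gamma$ with $\langle\gamma,\delta\rangle>0$. The hypersurface $\Sigma=\Sigma_\xi$ is congruent to $\Sigma_{\xi_0}$, so its principal curvatures and the function $\Delta_\mu\varphi$ are constant for $g_0$.

Let $\chi\colon L_0\to\R$ be the homomorphism whose differential is $\delta$ on $\mathfrak a$ and zero on the root spaces. We also view $\chi$ as a function on $B$. Define $g_\varepsilon$ by multiplying $\eta_b$ by $e^{-2j\varepsilon\chi(b)}$ on $\n_j$. Then~\eqref{eq:equivariance} holds for the group $L_0$ and the representation $\rho_\varepsilon(g)=\Ad(g)\exp(\varepsilon\chi(g)\ad H)$, so $g_\varepsilon$ is homogeneous. Neither $\eta_o$ nor the vectors $\nu\in\n_1$ in~\eqref{eq:normal} depend on $\varepsilon$, and $S_E\nu$ only changes by a multiple of $\nu$. By Lemma~\ref{lem:shape}, the principal curvatures of $\Sigma$ do not change.

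On the other hand, $\varphi_\varepsilon=\varphi+\varepsilon\chi$ and $\mu_\varepsilon=e^{-\varepsilon d\chi}\mu$, where $d=\sum_jj\dim\n_j>0$. The functions $|\nabla\chi|$ and $\Delta_\mu\chi$ are $L_0$-invariant, hence constant, and so
\[
h'(0)=\Delta_{\mu_\varepsilon}\varphi_\varepsilon=\text{constant}-\varepsilon d\,\langle\nabla\chi,\nabla\varphi\rangle.
\]
Let $H_\delta\in\mathfrak a$ be dual to $\delta$. Differentiating~\eqref{eq:phi} along $g\exp(tH_\delta)$, we get $\langle\nabla\chi,\nabla\varphi\rangle(go)=\langle[H_\delta,\nu],\nu\rangle$ for $g\in L_0$. At the identity this equals $\langle\gamma,\delta\rangle$. Now take $g=\exp E$ with $0\neq E\in\mathfrak g_\delta$. Then $\nu$ is a multiple of $e^{-\ad\theta E}\xi\in\bigoplus_{j\geq0}\mathfrak g_{\gamma-j\delta}$. Its component in $\mathfrak g_{\gamma-\delta}$ is not zero, since the lowering operator of $\mathfrak{sl}_2$ does not kill vectors of positive weight. Hence $\langle[H_\delta,\nu],\nu\rangle<\langle\gamma,\delta\rangle$ at this point, and $h'(0)$ is not constant if $\varepsilon\neq0$.
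\end{proof}

\section{Nilpotent and closed examples}\label{sec:closed}

From now on $\n$ will be two-step nilpotent. More precisely, we assume that there is a $\rho$-invariant orthogonal splitting $\n=\n_1\oplus\z$ with $\z$ central, $[\n_1,\n_1]\subset\z$ and $\xi\in\n_1$. Given a unit vector $\nu\in\n_1$, write $\n_1\ominus\nu$ for its orthogonal complement in $\n_1$, and define
\[
R_\nu\colon T_oB\to\n_1\ominus\nu,\qquad R_\nu E=S_E\nu-\langle S_E\nu,\nu\rangle\nu.
\]
By Lemma~\ref{lem:shape}, the shape operator interchanges $\n_1\ominus\nu$ and $T_oB\oplus\z$, and $|AX|^2$ is equal to
\begin{equation}\label{eq:P}
P_\nu(X)=|R_\nu^TX|^2+\tfrac14|[\nu,X]|^2,\qquad X\in\n_1\ominus\nu.
\end{equation}
The nonzero principal curvatures are thus the numbers $\pm\sqrt\lambda$, where $\lambda$ runs over the nonzero eigenvalues of $P_\nu$. In particular, $\Sigma_\xi$ has constant principal curvatures if the spectrum of $P_\nu$ is the same for all the vectors~\eqref{eq:normal}. We will achieve this through the choice of the bracket. Exterior squares carry the inner product $\langle a\wedge b,a'\wedge b'\rangle=\langle a,a'\rangle\langle b,b'\rangle-\langle a,b'\rangle\langle b,a'\rangle$, and $w^k$ stands for the $k$-th tensor power of $w$.

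\begin{proposition}\label{prop:flexible}
Let $L$ be a connected Lie group with a left-invariant metric. Let $u_1,\dots,u_d$, $d\geq1$, be linearly independent smooth functions on $L$, whose span is preserved by the right translations, and assume that these act on it with determinant $1$. Then there are a homogeneous metric~\eqref{eq:metric} with $B=L$ and $\N$ free two-step nilpotent, and a hypersurface $\Sigma_\xi$ with constant principal curvatures, such that
\[
h'(0)=3\,\Delta\log(u_1^2+\dots+u_d^2).
\]
\end{proposition}

\begin{proof}
Let $W$ be the span of the $u_j$, with the inner product that makes them orthonormal. Let $\pi$ be the representation of $L$ on $W$ by right translations. For $E$ in the Lie algebra $\mathfrak l$, denote by $\sigma_E$ the symmetric part of $\df\pi(E)$. Put
\[
V=\Sym^6W,\qquad U=\mathrm{End}(W)\oplus\mathfrak l,\qquad\n_1=V\oplus U,\qquad\z=\Lambda^2\n_1,
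\]
with bracket $[X,Y]=X\wedge Y$ on $\n_1$. Let $\rho$ act through $\pi$ on $V$, trivially on $U$, and by the induced representation on $\z$. We take $o$ to be the identity of $L$, and $\eta_o$ to be the natural inner product on $\n_1$. Its restriction to $\z$ will be chosen below.

Let $w_0\in W$ represent evaluation at the identity, so that $|\pi(g)^Tw_0|^2=\sum_ju_j(g)^2>0$, and put $\xi=w_0^6$. By~\eqref{eq:phi}, we have $\varphi=3\log\sum_ju_j^2$ and $\mu=1$, which gives the formula for $h'(0)$.

The vectors~\eqref{eq:normal} have the form $\nu=w^6$ with $|w|=1$. Let $\tau_w$ be the reflection of $W$ in $w^\perp$, and write $r_E=\sigma_Ew-\langle\sigma_Ew,w\rangle w$. Then $|R_\nu E|^2=6|r_E|^2$ and $|\sigma_E-\tau_w\sigma_E\tau_w|^2=8|r_E|^2$, so the parallelogram law gives
\[
|R_\nu E|^2+\tfrac34|\sigma_E+\tau_w\sigma_E\tau_w|^2=3|\sigma_E|^2.
\]
Choose $a>0$ and $C_0\in\mathrm{End}(\mathfrak l)$ such that $|C_0E|^2=a|E|^2-3|\sigma_E|^2$, and define
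\[
C_w\colon\mathfrak l\to U,\qquad C_wE=\bigl(\tfrac{\sqrt3}{2}(\sigma_E+\tau_w\sigma_E\tau_w),\,C_0E\bigr).
\]
Then $R_\nu+C_w\colon\mathfrak l\to\n_1\ominus\nu$ is $\sqrt a$ times a linear isometric embedding.

We claim that there is a quadratic form $Q$ on $\Lambda^2\n_1=\Lambda^2V\oplus(V\otimes U)\oplus\Lambda^2U$, independent of $w$, such that
\begin{equation}\label{eq:Q}
Q(\nu\wedge(X+u))=2\langle R_\nu^TX,C_w^Tu\rangle+|C_w^Tu|^2,\qquad X\in V\ominus\nu,\ u\in U.
\end{equation}
Contracting five pairs of factors defines a linear map $F_0\colon\Lambda^2V\to\Lambda^2W$ with $F_0(w^6\wedge x^6)=\langle w,x\rangle^5\,w\wedge x$. Evaluating on the vectors $X=x^6$, which span $V$, we see that
\[
\langle R_\nu E,X\rangle=6\langle F_0(\nu\wedge X),w\wedge\sigma_Ew\rangle.
\]
On the unit sphere, $C_w$ coincides with a homogeneous polynomial in $w$ of degree $4$, and hence also with one of degree $6$. Every homogeneous polynomial of degree $6$ is a linear function of $w^6$. So there are linear maps $F_1\colon V\otimes U\to\Lambda^2W$ and $F_2\colon V\otimes U\to\mathfrak l$ such that
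\[
F_1(w^6\otimes u)=w\wedge\sigma_{C_w^Tu}\,w,\qquad F_2(w^6\otimes u)=C_w^Tu,\qquad\text{for }|w|=1.
\]
The form $Q(\zeta_1+\zeta_2+\zeta_3)=12\langle F_0\zeta_1,F_1\zeta_2\rangle+|F_2\zeta_2|^2$ then satisfies~\eqref{eq:Q}.

For large $c$, the formula $\frac14\eta_o(\zeta,\zeta)=c\,\langle\zeta,\zeta\rangle+Q(\zeta)$ defines an inner product on $\z$. With this choice, \eqref{eq:P} and~\eqref{eq:Q} give
\[
P_\nu(Y)=c\,|Y|^2+|(R_\nu+C_w)^TY|^2,\qquad Y\in\n_1\ominus\nu.
\]
The eigenvalues of this form are $a+c$, with multiplicity $\dim L$, and $c$.
\end{proof}

For item (d) of Theorem~\ref{thm:main}, take $L=\R$ and the functions $1$ and $x$. Then $\rho$ is unipotent, so the group $\N\rtimes L$ is nilpotent, and it acts simply transitively on $M$. The function $h'(0)=3(\log(1+x^2))''$ is not constant.

For item (e), let $L$ be compact. Choose a basis $X_1,\dots,X_m$ of $\n_1$ with $\ell(X_1)=1$ and $\ell(X_i)=0$ for $i>1$. The exponentials of the integer combinations of the $X_i$ and the $\frac12X_i\wedge X_j$ form a cocompact lattice $\Gamma\subset\N$ with $\ell(\Gamma)=\mathbb Z$. Hence $\Gamma\backslash M$ is closed and locally homogeneous. The image of $\Sigma_\xi$ is a fiber of the submersion $\Gamma\backslash M\to\R/\mathbb Z$ induced by $\ell$, so it is closed and embedded. It is not isoparametric if $\sum_ju_j^2$ is not constant, for instance if $L=\R/2\pi\mathbb Z$ and the functions are $2\cos x$ and $\sin x$.

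\begin{remark}\label{rmk:dense}
If $L$ is compact, the functions $h'(0)$ of these closed examples are $C^\infty$-dense among the smooth functions $f$ of mean zero on $L$. Indeed, solve $6\Delta\psi=f$. By the Peter--Weyl theorem, $e^\psi$ can be approximated by a positive function $u_1$ whose right translates span a finite-dimensional space. Complete $u_1$ to a basis $u_1,\varepsilon u_2,\dots,\varepsilon u_d$ of this space, and apply Proposition~\ref{prop:flexible} with $\varepsilon$ small.
\end{remark}

\section{Einstein examples}\label{sec:einstein}

In this section we prove item (f) of Theorem~\ref{thm:main}. The base will be $\mathbb H^2\times\R$, acted on by $\SL\times\R$. In order to solve the Einstein equation, we will need the quadratic form that corrects the spectrum of~\eqref{eq:P} to come from an $\SL$-equivariant operator.

By a \emph{module} we mean a Euclidean space with a representation $\rho$ of $\SL$ such that $\rho(g)^T=\rho(g^T)$. Transposes of equivariant maps between modules are equivariant. Let $W=\R^2$ be the standard module, with area form $\omega$, and put $V_{a,b}=\Sym^aW\otimes\Sym^bW$. Given unit vectors $p,q\in W$, we write
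\[
e_{a,b}=p^a\otimes q^b,\qquad s=\omega(p,q),\qquad t=\langle p,q\rangle,
\]
so that $s^2+t^2=1$. For a large integer $k$, to be fixed later, let $V=V_{k,k}$ and $\nu=e_{k,k}$. Define orthonormal vectors $T_1,T_2\in V\ominus\nu$ by
\begin{equation}\label{eq:T}
\begin{aligned}
\langle T_1,x^k\otimes y^k\rangle&=\sqrt k\,\omega(p,x)\langle p,x\rangle^{k-1}\langle q,y\rangle^k,\\
\langle T_2,x^k\otimes y^k\rangle&=\sqrt k\,\omega(q,y)\langle p,x\rangle^k\langle q,y\rangle^{k-1},
\end{aligned}
\end{equation}
and put $T_\pm=(T_1\pm T_2)/\sqrt2$. For $E\in\mathfrak{sl}_2(\R)$, the component of $\df\rho(E)\nu$ orthogonal to $\nu$ is $\sqrt k\,(\omega(p,Ep)T_1+\omega(q,Eq)T_2)$. Taking $E_1=\frac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $E_2=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we have $\sum_i\omega(p,E_ip)\,\omega(q,E_iq)=\frac14(t^2-s^2)$. Hence, for $X\perp\nu$,
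\begin{equation}\label{eq:P0}
\sum_{i=1}^2\langle\df\rho(E_i)\nu,X\rangle^2=\frac k2P_0(X),\qquad P_0(X)=g_+\langle X,T_+\rangle^2+g_-\langle X,T_-\rangle^2,
\end{equation}
where $g_+=t^2$ and $g_-=s^2$.

We first place each of the variable eigenvalues $g_\pm$ in the corner of a matrix with constant spectrum. This is a polynomial version of the classical passage from moments to Jacobi matrices. Let $\mathcal R$ be the ring of real polynomial functions on the circle $s^2+t^2=1$, and let $f_1,\dots,f_{13}$ be the standard basis of $\R^{13}$.

\begin{lemma}\label{lem:matrix}
There are a constant $c>0$ and symmetric $13\times13$ matrices $M_\pm$ with entries in $\mathcal R$, whose spectra do not depend on $(s,t)$, such that
\[
M_\pm f_1=g_\pm f_1+cf_2,\qquad M_\pm f_2=cf_1+\tfrac12f_2+ct\,f_3.
\]
\end{lemma}

\begin{proof}
For small $|\varepsilon|$, put $g=\varepsilon(2t^2-1)$ and
\[
J=\begin{pmatrix}g&1&0\\1&0&t\\0&t&0\end{pmatrix}.
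\]
Let $\lambda_1,\lambda_2$ be the roots of $\lambda^2+\varepsilon\lambda=1$, and let $(\lambda_3,\lambda_4,\lambda_5)=(0,2,-2)$. The Vandermonde system
\[
\sum_{i=1}^5\lambda_i^j\,m_i=(J^j)_{11},\qquad j=0,\dots,4,
\]
determines polynomials $m_i$ in $t^2$, of degree at most $4$, whose coefficients depend continuously on $\varepsilon$. For $t=0$ the upper $2\times2$ block of $J$ splits off and has eigenvalues $\lambda_1,\lambda_2$. Therefore $m_3,m_4,m_5$ are divisible by $t^2$. For $\varepsilon=0$ the right-hand sides are $1,0,1,0,1+t^2$, and
\[
m_1=m_2=\tfrac12-\tfrac16t^2,\qquad m_3=\tfrac14t^2,\qquad m_4=m_5=\tfrac1{24}t^2.
\]
Thus, for small $|\varepsilon|$, the functions $m_1$, $m_2$ and $m_i/t^2$, $i\geq3$, are positive on the circle. By the Fej\'er--Riesz theorem, each of them is a sum of two squares in $\mathcal R$. Hence $m_i=|v_i|^2$ with $v_i\in\mathcal R^2$, where $v_3,v_4,v_5$ are divisible by $t$.

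Let $\Lambda$ act on $(\R^2)^5$ as $\lambda_i$ on the $i$-th factor, and put
\[
\tau_1=(v_1,\dots,v_5),\qquad\tau_2=(\Lambda-g)\tau_1,\qquad\tau_3=t^{-1}(\Lambda\tau_2-\tau_1).
\]
The entries of $\tau_3$ lie in $\mathcal R$, because $\lambda_i(\lambda_i-g)-1=-2\varepsilon\lambda_it^2$ for $i=1,2$. By construction, $\tau_1,\Lambda\tau_1,\Lambda^2\tau_1$ have the same Gram matrix as $f_1,Jf_1,J^2f_1$. So $\tau_1,\tau_2,\tau_3$ are orthonormal for $t\neq0$, and by continuity also for $t=0$.

In $\R^{13}=\R^3\oplus(\R^2)^5$, the orthogonal involution $O=\Id-\sum_{i=1}^3(f_i-\tau_i)(f_i-\tau_i)^T$ interchanges $f_i$ and $\tau_i$. The matrix $M^\varepsilon=O(0\oplus\Lambda)O$ has constant spectrum, and satisfies $M^\varepsilon f_1=gf_1+f_2$ and $M^\varepsilon f_2=f_1+tf_3$. It remains to take $c$ large and $M_\pm=\frac12\Id+cM^\varepsilon$ with $\varepsilon=\pm\frac1{2c}$.
\end{proof}

The contraction of a self-adjoint operator $Q$ on $\Lambda^2\vv$ is the self-adjoint operator $\widehat Q$ on $\vv$ given by $\langle\widehat QX,X\rangle=\sum_i\langle Q(X\wedge X_i),X\wedge X_i\rangle$, where $\{X_i\}$ is an orthonormal basis of $\vv$. It is a partial trace of $Q$, so it is equivariant whenever $Q$ is.

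\begin{lemma}\label{lem:completion}
If $k$ is large, there are a module $\vv$ containing $V$ and an equivariant self-adjoint operator $Q$ on $\Lambda^2\vv$, with $\widehat Q=0$, such that the spectrum of the quadratic form
\begin{equation}\label{eq:completed}
P_0(X)+\langle Q(\nu\wedge X),\nu\wedge X\rangle,\qquad X\in\vv\ominus\nu,
\end{equation}
does not depend on $p$ and $q$.
\end{lemma}

\begin{proof}
We divide the proof into four steps.

\emph{Step 1: admissible operators.} We call a family of linear maps $K\colon U\to U'$ between modules, depending on $p$ and $q$, \emph{admissible} if
\[
\langle Ku,u'\rangle=\langle F(\nu\otimes u),\nu\otimes u'\rangle
\]
for a fixed equivariant map $F\colon V\otimes U\to V\otimes U'$. Identity maps are admissible. Admissibility is preserved by linear combinations, by transposition, and by tensor product with a fixed equivariant map. Between spaces of tensors, admissible maps can be produced as follows. Contract by $\omega$ some pairs of factors within $\nu\otimes u$ and some within $\nu\otimes u'$, and pair the remaining factors of the former with those of the latter by the inner product.

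We say that a tensor product of $a$ copies of $p$ and $b$ copies of $q$, possibly tensored with a fixed unit vector of a trivial module, has \emph{type} $(a,b)$. The above recipe gives two rules.
\begin{enumerate}[label=(\roman*)]
\item Let $e$ and $e'$ have types $(a,b)$ and $(a',b')$, with $a,b,a',b'\leq k$. Then $\lambda\,e'e^T$ is admissible if the function $\lambda$ is obtained from the two tensors $p^{k-a'}\otimes q^{k-b'}$ and $p^{k-a}\otimes q^{k-b}$ by contracting and pairing in this way. To see this, pair $u$ with factors of the second copy of $\nu$, and $u'$ with factors of the first.
\item If $e$ has type $(k-1,k-1)$, then $t\,e\,T_\pm^T$ is admissible. For $T_1$, use~\eqref{eq:T}: contract one factor of $u\in V$ with a factor $p$ of the first copy of $\nu$, and pair the other factors of $u$ with the second copy. Then pair $u'$ with the first copy. This leaves one $q$ in the first copy and one $p$ in the second, which give the factor $t$. The case of $T_2$ is symmetric, and $T_\pm$ follow by linearity.
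\end{enumerate}

\emph{Step 2: admissible copies of $M_\pm$.} The ring $\mathcal R$ is free over $\R[t^2]$ with basis $1,s,t,st$. So we can write $M_\pm=\sum_{i,j\in\{0,1\}}s^it^jM^\pm_{ij}(t^2)$, for unique symmetric matrices of polynomials $M_{ij}^\pm$. In the module
\[
Y=V_{2,2}\oplus V_{3,1}\oplus V_{1,1}\oplus V_{2,0},
\]
consider the orthonormal vectors $y_{ij}=e_{2-i+j,\,2-i-j}$, $i,j\in\{0,1\}$. Let $\sigma_{ij}$ send $y_{i'j'}$ to $y_{i+i',j+j'}$, with indices added modulo $2$, and vanish on the orthogonal complement of these four vectors. Regarding $\R^{13}$ as a trivial module, put
\[
\widetilde M_\pm=\sum_{i,j}s^it^j\,\sigma_{ij}\otimes M^\pm_{ij}(t^2)\in\mathrm{End}(Y\otimes\R^{13}).
\]
Diagonalizing the $\sigma_{ij}$ simultaneously, we see that $\widetilde M_\pm$ is conjugate to the direct sum of a zero block and the values of $M_\pm$ at $(s,t)$, $(-s,t)$, $(s,-t)$ and $(-s,-t)$. Hence its spectrum is constant.

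Moreover, $\widetilde M_\pm$ is admissible if $k$ is large. Indeed, apply rule (i) to $y_{i'j'}$ and $y_{i+i',j+j'}$. If $i=1$, contract a pair $p,q$ in the longer of the two remaining tensors. They then have the same length, and their numbers of factors $p$ differ by $j$. The different pairings produce $\lambda=s^it^{j+2l}$ for all $0\leq l\leq k-5$. We fix $k$ so that this covers the entries of $\widetilde M_\pm$, which is possible because $M_\pm$ does not depend on $k$.

\emph{Step 3: the completion.} Let $V'$ be a copy of $V$, and denote by $X'\in V'$ the copy of $X\in V$. Put
\[
U=V'\oplus U_+\oplus U_-,\qquad U_\pm=(V_{k-3,k-3}\otimes Y\otimes\R^{13})\oplus V_{k-2,k-2}.
\]
Let $K_\pm^0$ be $\Id\otimes\widetilde M_\pm$ on the first summand of $U_\pm$ and zero on the second. It is admissible and has constant spectrum. With $e=e_{k-3,k-3}$, consider the following orthonormal vectors of $U_\pm$ (we omit the sign from their names):
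\[
a_1=e\otimes y_{01}\otimes f_1,\quad a_2=e\otimes y_{01}\otimes f_2,\quad a_3=e\otimes y_{00}\otimes f_3,\quad a_4=e_{k-2,k-2}.
\]
Their types are $(k,k-2)$, $(k,k-2)$, $(k-1,k-1)$ and $(k-2,k-2)$. By Lemma~\ref{lem:matrix},
\begin{equation}\label{eq:K0}
K_\pm^0a_1=g_\pm a_1+c\,a_2,\qquad K_\pm^0a_2=c\,a_1+\tfrac12a_2+ct\,a_3.
\end{equation}
We now detach $a_1,a_2$ and let $T_\pm,T'_\pm$ take their place. Writing $a\odot b=ab^T+ba^T$, define on $U$ the self-adjoint operators
\[
K_\pm=K_\pm^0-c\,a_1\odot a_2-ct\,a_2\odot a_3+ct\,T'_\pm\odot a_3+st\,a_1\odot a_4+(1-g_\pm)\,a_4a_4^T.
\]
The term involving $T'_\pm$ is admissible by rule (ii). The other new terms are admissible by rule (i). Indeed, the pairs of tensors $(q^2,q^2)$, $(q^2,p\otimes q)$ and $(q^2,p^2\otimes q^2)$ yield $1$, $t$ and $st$, respectively, and $(p^2\otimes q^2,p^2\otimes q^2)$ yields both $1$ and $t^2$.

Thus $K=\frac12\Id_{V'}+K_++K_-$ is admissible. Being self-adjoint, it is induced by an equivariant self-adjoint operator $F$ on $V\otimes U$. Let $\vv_0=V\oplus U$, and let $F_0\colon V\otimes U\to\Lambda^2V$ be the projection onto $V\otimes V'$ followed by the exterior product. Define the equivariant self-adjoint operator $Q_0$ on $\Lambda^2\vv_0=\Lambda^2V\oplus(V\otimes U)\oplus\Lambda^2U$ by
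\[
\langle Q_0\zeta,\zeta\rangle=2c\,\langle\zeta_1,F_0\zeta_2\rangle+\langle F\zeta_2,\zeta_2\rangle,\qquad\zeta=\zeta_1+\zeta_2+\zeta_3.
\]
Let $\iota\colon V\ominus\nu\to V'$ be the map $X\mapsto X'$. For $Q_0$, the form~\eqref{eq:completed} corresponds to the operator
\[
g_+T_+T_+^T+g_-T_-T_-^T+c(\iota+\iota^T)+\tfrac12\Id_{V'}+K_++K_-
\]
on $\vv_0\ominus\nu$. This space is the orthogonal sum of the following invariant subspaces, the last three of which occur once for each sign.
\begin{itemize}
\item The orthogonal complement of $T_+,T_-,T'_+,T'_-$ in $(V\ominus\nu)\oplus V'$. Here the operator is $\frac12$ on $\nu'$, and elsewhere it is a sum of blocks $\left(\begin{smallmatrix}0&c\\c&1/2\end{smallmatrix}\right)$.
\item The line spanned by $a_2$, with eigenvalue $\frac12$.
\item The plane spanned by $a_1,a_4$. Here the matrix is $\left(\begin{smallmatrix}g_\pm&st\\st&1-g_\pm\end{smallmatrix}\right)$, with eigenvalues $0$ and $1$.
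\item The span of $T_\pm$, $T'_\pm$ and the orthogonal complement of $a_1,a_2,a_4$ in $U_\pm$. By~\eqref{eq:K0}, the isometry that sends $T_\pm,T'_\pm$ to $a_1,a_2$ and fixes that complement conjugates the operator to the restriction of $K_\pm^0$ to $U_\pm\ominus a_4$.
\end{itemize}
Since $K_\pm^0a_4=0$, the spectrum is constant on each of these subspaces.

\emph{Step 4: the contraction.} The trace of $P_0$ is $g_++g_-=1$. Taking the trace of~\eqref{eq:completed} for $Q_0$, we deduce from Step 3 that $\langle\widehat Q_0\nu,\nu\rangle$ does not depend on $p$ and $q$. Let $\vv=\vv_0\oplus\R u_*$, where the unit vector $u_*$ spans a trivial module, and put $c_0=\tr\widehat Q_0/(\dim\vv_0-1)$. Extend $Q_0$ to an operator $Q_1$ on $\Lambda^2\vv$ by
\[
Q_1(X\wedge u_*)=(c_0X-\widehat Q_0X)\wedge u_*,\qquad X\in\vv_0.
\]
Then $\widehat Q_1=c_0\Id$. The only effect on~\eqref{eq:completed} is the new eigenvector $u_*$, whose eigenvalue $c_0-\langle\widehat Q_0\nu,\nu\rangle$ is constant. Finally, $Q=Q_1-(c_0/\dim\vv_0)\Id$ has zero contraction, and this last change only shifts the spectrum.
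\end{proof}

\begin{proposition}\label{prop:einstein}
There is a homogeneous Einstein metric of the form~\eqref{eq:metric}, with $B=\mathbb H^2\times\R$, admitting a hypersurface $\Sigma_\xi$ with constant principal curvatures for which $h'''(0)$ is not constant.
\end{proposition}

\begin{proof}
Take $k$, $\vv$ and $Q$ from Lemma~\ref{lem:completion}, and let $m=\dim\vv$. Consider the module
\[
\n=\n_1\oplus\z,\qquad\n_1=\vv_+\oplus\vv_-\oplus\mathfrak w,\qquad\z=\Lambda^2\vv,
\]
where $\vv_\pm$ are copies of $\vv$ and $\mathfrak w$ is a sum of copies of $W$. Let $I$ be the trace of $\df\rho(E_1)^2$ on $\n$, and put $\kappa=m/(1+I)$. Taking enough copies of $W$, we can make $\kappa$ so small that $\Id\pm2k\kappa Q$ are positive definite. Define a two-step nilpotent bracket by
\[
[X,X']=(\Id\pm2k\kappa Q)^{1/2}(X\wedge X'),\qquad X,X'\in\vv_\pm,
\]
all other brackets between the summands being zero. As $Q$ is equivariant, $\SL$ acts by automorphisms. Let $\eta_o$ be the inner product of the module $\n$.

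The Ricci tensor of a two-step nilpotent group (see~\cite{Eb}) is $-\frac12\sum_i|[X,X_i]|^2$ on $X\in\n_1$ and $\frac14\sum_{i,j}\langle[X_i,X_j],Z\rangle^2$ on $Z\in\z$, with no mixed terms. Since $\widehat Q=0$, the Ricci operator of $\eta_o$ is $-\frac{m-1}{2}$ on $\vv_\pm$, zero on $\mathfrak w$, and $1$ on $\z$. In other words,
\[
\Ric_{\eta_o}=-m\Id+D,\qquad D|_{\vv_\pm}=\tfrac{m+1}{2},\quad D|_{\mathfrak w}=m,\quad D|_{\z}=m+1.
\]
The operator $D$ is a derivation that commutes with $\SL$, and $\tr D^2=m\tr D$.

As in the usual Einstein extension of a nilsoliton~\cite{La}, we now add a direction that acts through $D$. Let $B=\mathbb H^2\times\R$, where $\mathbb H^2=\SL/\mathrm{SO}(2)$ has curvature $-\kappa$. Let $L=\SL\times\R$, where $z\in\R$ acts on $\n$ by $\exp(zD/\sqrt{\tr D})$. This defines a homogeneous metric~\eqref{eq:metric}. The vectors $\sqrt\kappa E_1$, $\sqrt\kappa E_2$ and $\partial_z$ form an orthonormal basis of $T_oB$, and all three act on $\n$ by symmetric operators.

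\emph{The metric is Einstein.} For $E\in T_oB$, the shape operator of the fibers in the direction of the geodesic $\exp(rE)o$ is constantly equal to $\df\rho(E)$, and it is parallel along this geodesic. By the Riccati equation, the Jacobi operator of $E$ is $-S_E^2$ on $\n$. Combining this with the Gauss and Codazzi equations of the fibers, we find at $o$ that
\begin{align*}
\Ric(E,E)&=\Ric_B(E,E)-\tr S_E^2,\qquad\Ric(E,X)=\pm\tr(S_E\circ\ad X),\\
\Ric(X,X)&=\langle\Ric_{\eta_o}X,X\rangle-\textstyle\sum_E(\tr S_E)\langle S_EX,X\rangle,
\end{align*}
where $X\in\n$ and the sum runs over the above basis. The mixed term vanishes, because $S_E$ preserves $\n_1$ and $\z$, whereas $\ad X$ maps $\n_1$ to $\z$ and kills $\z$. Only $\partial_z$ contributes to the sum, which equals $\langle DX,X\rangle$. Hence $\Ric(X,X)=-m|X|^2$. The Ricci curvature is $-\kappa(1+I)=-m$ along $\mathbb H^2$, and $-\tr D^2/\tr D=-m$ along $\partial_z$. There is no cross term between these two, since $\df\rho(E_i)$ is traceless on each eigenspace of $D$.

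\emph{The principal curvatures are constant.} Let $p_0,q_0$ be the standard basis of $W$, and take $\xi=p_0^k\otimes q_0^k\in V\subset\vv_+$. The vectors~\eqref{eq:normal} have the form $\nu=e_{k,k}$, and $R_\nu\partial_z=0$. By~\eqref{eq:P0}, the form~\eqref{eq:P} has $\vv_-\oplus\mathfrak w$ in its kernel, and on $\vv_+\ominus\nu$ it is
\[
P_\nu(X)=\tfrac14|X|^2+\tfrac{k\kappa}{2}\bigl(P_0(X)+\langle Q(\nu\wedge X),\nu\wedge X\rangle\bigr).
\]
Its spectrum is constant by Lemma~\ref{lem:completion}.

\emph{The function $h'''(0)$ is not constant.} If $g\in\SL$ maps $i$ to the point $x+iy$ of the upper half-plane, then $|g^Tp_0|^2|g^Tq_0|^2=(x^2+y^2)/y^2=\cosh^2\vartheta$, where $\vartheta/\sqrt\kappa$ is the signed distance to the imaginary axis. By~\eqref{eq:phi},
\[
\varphi=k\log\cosh\vartheta+\frac{m+1}{2\sqrt{\tr D}}\,z,\qquad\mu=e^{-z\sqrt{\tr D}}.
\]
On functions of $\vartheta$ we have $\Delta_\mu=\kappa(\partial_\vartheta^2+\tanh\vartheta\,\partial_\vartheta)$. Hence $\Delta_\mu\varphi=k\kappa-\frac{m+1}{2}$ is constant, and~\eqref{eq:third} applies. Writing $v=\tanh^2\vartheta$, we get $f=k^2\kappa v+\text{constant}$ and
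\[
\Delta_\mu f=2k^2\kappa^2(1-v)(1-2v),\qquad\langle\nabla f,\nabla\varphi\rangle=2k^3\kappa^2v(1-v).
\]
Therefore $h'''(0)=\Delta_\mu f-2\langle\nabla f,\nabla\varphi\rangle-2f\Delta_\mu\varphi$ is a quadratic polynomial in $v$ with leading coefficient $4k^2(k+1)\kappa^2\neq0$.
\end{proof}

In view of Remark~\ref{rmk:analytic}, this establishes item (f) and completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BT1} J.~Berndt, H.~Tamaru, Homogeneous codimension one foliations on noncompact symmetric spaces, \emph{J. Differential Geom.} \textbf{63} (2003), 1--40.

\bibitem{BT2} J.~Berndt, H.~Tamaru, Cohomogeneity one actions on symmetric spaces of noncompact type, \emph{J. Reine Angew. Math.} \textbf{683} (2013), 129--159.

\bibitem{Car} \'E.~Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante, \emph{Ann. Mat. Pura Appl.} \textbf{17} (1938), 177--191.

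\bibitem{DD} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, Isoparametric hypersurfaces in Damek--Ricci spaces, \emph{Adv. Math.} \textbf{239} (2013), 1--17.

\bibitem{DDS} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, Submanifold geometry in symmetric spaces of noncompact type, \emph{S\~ao Paulo J. Math. Sci.} \textbf{15} (2021), 75--110.

\bibitem{DM} M.~Dom\'inguez-V\'azquez, J.~M.~Manzano, Isoparametric surfaces in $\mathbb E(\kappa,\tau)$-spaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{22} (2021), 269--285.

\bibitem{Eb} P.~Eberlein, Geometry of $2$-step nilpotent groups with a left invariant metric, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{27} (1994), 611--660.

\bibitem{Fe} T.~A.~Ferreira, Homogeneous hypersurfaces in $4$-dimensional Thurston geometries with $4$-dimensional isometry group, arXiv:2606.28206.

\bibitem{FMS} T.~A.~Ferreira, F.~Manfio, J.~P.~dos Santos, Surfaces with constant principal curvatures in three-dimensional metric Lie groups, arXiv:2612.18890.

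\bibitem{GTY} J.~Ge, Z.~Tang, W.~Yan, A filtration for isoparametric hypersurfaces in Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{67} (2015), 1179--1212.

\bibitem{GSS} F.~Guimar\~aes, J.~B.~M.~dos Santos, J.~P.~dos Santos, Isoparametric hypersurfaces of Riemannian manifolds as initial data for the mean curvature flow, arXiv:2206.02635.

\bibitem{La} J.~Lauret, Ricci soliton homogeneous nilmanifolds, \emph{Math. Ann.} \textbf{319} (2001), 715--733.

\bibitem{LYZ} X.~Lu, Z.~Yao, X.~Zhang, Homogeneous hypersurfaces of the four-dimensional Thurston geometries $\mathrm{Sol}_1^4$, $\mathrm{Sol}_{m,n}^4$ and $\mathrm{Nil}^4$, arXiv:2606.30257.

\bibitem{Ni} Y.~Nikolayevsky, Totally geodesic hypersurfaces of homogeneous spaces, \emph{Israel J. Math.} \textbf{207} (2015), 361--375.

\bibitem{RV} A.~Rodr\'iguez-V\'azquez, A nonisoparametric hypersurface with constant principal curvatures, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 5417--5420.

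\end{thebibliography}

\end{document}
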